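\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Solomon--Tits Theorem for Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scalamandre showed that the Tits complex of a commutative ring $R$ is Cohen--Macaulay if $R$ satisfies $SR_2$ or is a Dedekind domain of arithmetic type. We give an elementary proof, by a single induction on the rank. It uses neither partial basis complexes, algebraic $K$-theory, nor number theory. It applies to every commutative ring satisfying $SR_3$, and in particular to every Dedekind domain.
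\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tits complex $\cT_n(R)$ records the flags of free summands of $R^n$. Scalamandre \cite{Sca} introduced it to study the cohomology of congruence subgroups, and his main theorem extends the Solomon--Tits theorem to two families of rings. Here we prove that theorem directly. The idea is to treat, along with $\cT_n(R)$, the subcomplexes spanned by the summands which map onto a given cyclic quotient of $R^n$. The links that arise in an induction on $n$ are joins of two complexes of this same kind.

\subsection{The Case of a Field}\;

Over a field $F$, the complex $\cT_n(F)$ is the Tits building, the nerve of the poset of nonzero proper subspaces of $F^n$. By the Solomon--Tits theorem \cite{Solomon}, it is $(n-3)$-connected. Quillen \cite{QuillenFG} gave a proof which, in dual form, runs as follows. Fix a hyperplane $H$. The inclusions $V\supseteq V\cap H\subseteq H$ contract everything except the lines complementary to $H$, and the link of each such line is a smaller building.

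Over a ring, $V\cap H$ need not be a free summand. Vertices of all ranks then escape the contraction, and the links along which they are attached need not be Tits complexes. This is the difficulty to be overcome.

\subsection{Tits Complexes of Rings}\;

All rings are commutative and nonzero, and all free modules have finite rank.

\begin{defn}[Scalamandre \cite{Sca}]\label{def:tits}
A \emph{complete flag} in $R^n$ is a chain of free direct summands of ranks $1,\dots,n-1$. The vertices of the \emph{Tits complex} $\cT_n(R)$ are the nonzero proper free summands $V\subset R^n$ with $R^n/V$ free. Its simplices are the chains of vertices that can be refined to a complete flag.
\end{defn}

\begin{defn}
A simplicial complex is \emph{$d$-spherical} if it has dimension $d$ and is $(d-1)$-connected. It is \emph{Cohen--Macaulay of dimension $d$} if, in addition, each $p$-simplex has a $(d-p-1)$-spherical link.
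\end{defn}

We use two of Bass' stable range conditions, indexed as in \cite{Sca}. Parentheses denote the ideal generated by a list of elements.

\begin{defn}
The condition $SR_2$ on a ring $R$ says that if $(a,b)=R$, then $a+tb$ is a unit for some $t\in R$. The condition $SR_3$ says that if $(a,b,c)=R$, then $(a+sc,\,b+tc)=R$ for some $s,t\in R$.
\end{defn}

\begin{mainthm}\label{main:CM}
If $R$ satisfies $SR_3$, then $\cT_n(R)$ is Cohen--Macaulay of dimension $n-2$ for all $n\geq 1$. This applies to all rings satisfying $SR_2$ and to all Dedekind domains.
\end{mainthm}

For rings satisfying $SR_2$ and for Dedekind domains of arithmetic type (rings of $S$-integers), this is \cite[Theorem A]{Sca}. Rognes \cite{Rognes} had earlier treated $\bbZ/p^k\bbZ$. We know of no earlier statement for $SR_3$, although Xu \cite[Theorem 3.1]{Xu} states the homological version for general Dedekind domains, with a reference to \cite{Sca}.

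\begin{rem}
The proof in \cite{Sca} obtains the homology of $\cT_n(R)$ from the theorems of van der Kallen \cite{vdK} and Church--Farb--Putman \cite{CFP} on the complex of partial bases. It handles the fundamental group separately, using elementary generation of $\SL_n(R)$ and stability for $K_2$, and it reaches totally imaginary number rings by inverting a principal prime. Bernard--Miller--Sroka \cite[\S3 and Appendix A]{BMS} allow noncommutative rings, but assume that the complexes of partial bases are Cohen--Macaulay. That assumption is verified by the theorems just mentioned, and it fails for some number rings \cite{MPWY}. We use none of these results.
\end{rem}

The induction takes place in the following family of posets.

\begin{defn}
For a free $R$-module $M$, let $\bbT(M)$ be the set of nonzero proper free summands of $M$, ordered by inclusion. For an arbitrary submodule $K\subseteq M$, set
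\[ \bbT(M,K)=\{V\in\bbT(M)\mid V+K=M\}. \]
\end{defn}

Thus $\bbT(M,K)$ consists of the summands which map onto $M/K$, and $\bbT(M,M)=\bbT(M)$. A module is \emph{cyclic} if it is a quotient of $R$; this includes the zero module.

\begin{mainthm}\label{main:rel}
Suppose that $R$ satisfies $SR_3$. If $M$ is free of rank $n\geq 1$ and $M/K$ is cyclic, then $\bbT(M,K)$ is $(n-3)$-connected.
\end{mainthm}

\begin{rem}
Over a field these posets are well known. They are the dual relative Tits buildings of Galatius--Kupers--Randal-Williams \cite[\S3]{GKRW}, and when $K$ is a hyperplane one obtains the poset of affine subspaces studied by Lusztig \cite{Lusztig}. Xu \cite{Xu} considers related posets, defined by conditions modulo an ideal. Enlarging a connectivity statement until it covers its own links is also a familiar device, used for instance by Charney \cite{Charney} and van der Kallen \cite{vdK}. What we add is the choice of family: $K$ need not be a summand, but $M/K$ must be cyclic. With this choice, Quillen's argument can be carried out over a ring.
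\end{rem}

Sections 2 and 3 contain standard preliminaries, included to make the paper self-contained. The induction is in \S\ref{sec:induction}.

\section{Algebraic Preliminaries}

The material in this section is classical stable range theory, going back to Bass \cite{Bass}.

\subsection{The Condition $SR_3$}\;

We first check that the rings of \cite{Sca} satisfy our hypothesis.

\begin{prop}\label{prop:examples}
If $R$ satisfies $SR_2$ or is a Dedekind domain, then it satisfies $SR_3$.
\end{prop}
\begin{proof}
Suppose $xa+yb+zc=1$. Under $SR_2$, there is a unit of the form $a+t(yb+zc)$. It lies in the ideal $(a+tzc,\,b)$, which is therefore $R$.

Now let $R$ be a Dedekind domain. If $c=0$, there is nothing to prove. Otherwise we may assume $a\neq 0$, after replacing $a$ by $a+c$ if necessary. Only finitely many maximal ideals contain $a$. By the Chinese remainder theorem, choose $t$ congruent to $1$ modulo those which contain $b$, and to $0$ modulo the others. Those of the first kind do not contain $c$. So none of them contains $b+tc$, and $(a,\,b+tc)=R$.
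\end{proof}

\emph{From now on, $R$ satisfies $SR_3$.} The hypothesis enters only through the next lemma.

\begin{lem}\label{lem:hyperplane}
Let $M$ be free of rank $n\geq 2$, and let $M/K$ be cyclic. Then $M$ has a free summand $H$ of rank $n-1$ with $M/H\cong R$ and $H+K=M$.
\end{lem}
\begin{proof}
Identify $M/K$ with $R/I$ for an ideal $I$. Take a basis $v_1,\dots,v_n$ of $M$, and let $a_i\in R$ represent the image of $v_i$. These images generate $R/I$, so
\[ 1=r_1a_1+r_2a_2+c \quad\text{for some } r_1,r_2\in R \text{ and } c\in (a_3,\dots,a_n)+I. \]
In particular $(r_1,r_2,c)=R$. By $SR_3$, we can add multiples of $c$ to $r_1$ and $r_2$ so that $r_1s_1+r_2s_2=1$ for some $s_1,s_2\in R$. We still have $r_1a_1+r_2a_2\equiv 1 \pmod c$. The vectors
\[ w=r_1v_1+r_2v_2,\qquad w'=-s_2v_1+s_1v_2 \]
are obtained from $v_1,v_2$ by a matrix of determinant $1$, so $w,w',v_3,\dots,v_n$ is a basis of $M$. Set $H=\Span\{w,v_3,\dots,v_n\}$. The image of $H$ in $R/I$ contains the classes of $c$ and of $r_1a_1+r_2a_2$, so it is all of $R/I$.
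\end{proof}

\subsection{Free Summands}\;

It follows that stably free modules are free. We need this in the following form.

\begin{cor}\label{cor:free}
A submodule $V$ of a free module $M$ is a free summand if and only if $M/V$ is free.
\end{cor}
\begin{proof}
We first show, by induction on $n=\rk M$, that any submodule $K$ with $M/K\cong R$ is free. If $n=1$, then $K=0$. If $n\geq 2$, take $H$ from Lemma \ref{lem:hyperplane}. Then $H/(H\cap K)\cong M/K\cong R$, so $H\cap K$ is free by induction. Also $K/(H\cap K)\cong M/H\cong R$, so $K\cong (H\cap K)\oplus R$ is free.

Applying this $k$ times shows that a module $P$ is free whenever $P\oplus R^k$ is. Under either condition in the statement, $M\cong V\oplus M/V$ and one of the two factors is free. Hence so is the other.
\end{proof}

\section{Simplicial Complexes}

\subsection{Connectivity of Posets}\;

We identify a poset $X$ with its nerve, the simplicial complex of its finite nonempty chains. For a subposet $Z\subseteq X$ and any $x\in X$, we write $Z_{<x}$ and $Z_{>x}$ for the sets of elements of $Z$ strictly below and strictly above $x$. By convention, $(-1)$-connected means nonempty, and every space is $(-2)$-connected. We use two standard facts:
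\begin{itemize}
\item Order-preserving maps $f,g\colon Z\to X$ with $f(z)\leq g(z)$ for all $z$ are homotopic \cite[\S1.3]{QuillenP}.
\item For $p,q\geq -2$, the join of a $p$-connected complex and a $q$-connected complex is $(p+q+2)$-connected \cite[Lemma 2.3]{Milnor}.
\end{itemize}
We also need the usual procedure of adding vertices along their links.

\begin{lem}\label{lem:links}
Let $X$ be a nonempty poset with a strictly increasing function $\rk\colon X\to\{1,\dots,m\}$, let $Z$ be a subposet, and let $d\geq 0$. Assume that:
\begin{enumerate}
\item the inclusion $Z\hookrightarrow X$ is homotopic to a constant map;
\item for each $x\in X\setminus Z$, the join $X_{<x}*Z_{>x}$ is $(d-1)$-connected.
\end{enumerate}
Then $X$ is $d$-connected.
\end{lem}
\begin{proof}
Put $X_k=Z\cup\{x\in X\mid \rk x\leq k\}$, so that $X_0=Z$ and $X_m=X$. The elements of $X_k\setminus X_{k-1}$ are pairwise incomparable. If $x$ is one of them, the elements of $X_{k-1}$ comparable to $x$ span the subcomplex $X_{<x}*Z_{>x}$. So $X_k$ is obtained from $X_{k-1}$ by coning off $(d-1)$-connected subcomplexes. Up to homotopy, this attaches only cells of dimension greater than $d$. For $0\leq i\leq d$, every map $S^i\to X$ is therefore homotopic to a map into $Z$, and hence to a constant map.
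\end{proof}

\subsection{The Poset of Free Summands}\;

\begin{prop}\label{prop:intervals}
Let $M$ be free of rank $n\geq 1$.
\begin{enumerate}
\item For $V\in\bbT(M)$, we have $\bbT(M)_{<V}=\bbT(V)$, and $W\mapsto W/V$ is an isomorphism $\bbT(M)_{>V}\cong\bbT(M/V)$.
\item Rank is a strictly increasing function $\bbT(M)\to\{1,\dots,n-1\}$.
\item The nerve of $\bbT(R^n)$ is $\cT_n(R)$, and it has dimension $n-2$.
\end{enumerate}
\end{prop}
\begin{proof}
A submodule of the summand $V$ is a summand of $V$ exactly when it is a summand of $M$. This gives the first half of (1). The second half follows from Corollary \ref{cor:free}, since $M/V$ is free and $(M/V)/(W/V)\cong M/W$.

Now take a chain in $\bbT(M)$, and append $0$ and $M$ to it. By (1) and Corollary \ref{cor:free}, the successive quotients are nonzero free modules, which proves (2). Lifting bases of these quotients gives an ordered basis of $M$, whose initial segments span a complete flag refining the chain. This proves (3).
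\end{proof}

\section{Connectivity of the Tits Complex}

\subsection{Proof of Theorem B}\label{sec:induction}\;

We must show that $X=\bbT(M,K)$ is $(n-3)$-connected whenever $M$ is free of rank $n$ and $M/K$ is cyclic.

\begin{proof}[Proof of Theorem \ref{main:rel}]
We induct on $n$, for all pairs $(M,K)$ at once. The case $n=1$ is vacuous. For $n\geq 2$, Lemma \ref{lem:hyperplane} provides $H\in X$ with $M/H\cong R$. So $X$ is nonempty, which settles $n=2$. Let $n\geq 3$, and set
\[ K'=H\cap K,\qquad Z=\{V\in\bbT(M)\mid V+K'=M \text{ and } \rk V\geq 2\}\subseteq X. \]
Since $H+K=M$, we have $K/K'\cong M/H\cong R$. We verify the two hypotheses of Lemma \ref{lem:links}, with $d=n-3$.

\smallskip
\emph{(1) The inclusion $Z\hookrightarrow X$ is homotopic to a constant map.}
Let $V\in Z$. Then $V+H=M$, so $V/(V\cap H)\cong M/H\cong R$. By Corollary \ref{cor:free}, $V\cap H$ is a free summand of $V$ of rank $\rk V-1\geq 1$, so it belongs to $\bbT(M)$. Because $K'\subseteq H$, we have
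\[ (V\cap H)+K'=(V+K')\cap H=H. \]
Adding $K$ to both sides gives $(V\cap H)+K=M$, so $V\cap H\in X$. The map $V\mapsto V\cap H$ preserves order, and
\[ V\supseteq V\cap H\subseteq H. \]
The inclusion is therefore homotopic to the constant map with value $H$.

\smallskip
\emph{(2) For every $V\in X$, the join $X_{<V}*Z_{>V}$ is $(n-4)$-connected.}
Let $k=\rk V$. The ranks $k$ of $V$ and $n-k$ of $M/V$ both lie between $1$ and $n-1$. We identify the two factors using Proposition \ref{prop:intervals}.
\begin{itemize}
\item Since $V+K=M$, the natural map $V/(V\cap K)\to M/K$ is an isomorphism. So $V/(V\cap K)$ is cyclic, and
\[ X_{<V}=\bbT(V,\,V\cap K). \]
By induction, this is $(k-3)$-connected.
\item Every $W>V$ in $\bbT(M)$ has rank at least $2$, so it lies in $Z$ exactly when $W+K'=M$. Hence
\[ Z_{>V}\cong\bbT\bigl(M/V,\,(V+K')/V\bigr). \]
The module $M/(V+K')=(V+K)/(V+K')$ is a quotient of $K/K'\cong R$, so it is cyclic. By induction, $Z_{>V}$ is $(n-k-3)$-connected.
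\end{itemize}
The join is thus $(n-4)$-connected, as $(k-3)+(n-k-3)+2=n-4$.

\smallskip
By Lemma \ref{lem:links}, $X$ is $(n-3)$-connected.
\end{proof}

\subsection{Proof of Theorem A}\;

Only the links of simplices remain to be considered.

\begin{proof}[Proof of Theorem \ref{main:CM}]
Take $K=M$ in Theorem \ref{main:rel}. Together with Proposition \ref{prop:intervals}, this shows that $\cT_n(R)$ is $(n-2)$-spherical for every $n\geq 1$.

Let $V_0<\dots<V_p$ be a $p$-simplex, and put $V_{-1}=0$ and $V_{p+1}=R^n$. By Proposition \ref{prop:intervals}, its link is the join of the $p+2$ posets $\bbT(V_i/V_{i-1})$ for $0\leq i\leq p+1$. If $n_i=\rk (V_i/V_{i-1})$, then the $i$th factor is $(n_i-2)$-spherical. The join of an $a$-spherical and a $b$-spherical complex is $(a+b+1)$-spherical, so the link is spherical of dimension
\[ \sum_{i=0}^{p+1}(n_i-2)+(p+1)=(n-2)-p-1. \]
Hence $\cT_n(R)$ is Cohen--Macaulay of dimension $n-2$. The last sentence of the theorem is Proposition \ref{prop:examples}.
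\end{proof}

\end{document}
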